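\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Freiman}{Fre\u{\i}man}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}[thm]{Definition}

\title{On the bias of random low-degree \\ polynomials on sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function $f \colon \F_2^n \to \F_2$ is a sumset extractor for min-entropy $k$ if $f(x+y)$ is nearly unbiased whenever $x$ and $y$ are drawn independently from sets of size at least $2^k$. Alrabiah, Goodman, Mosheiff and Ribeiro proved that a random polynomial of degree $d$ has this property for $k = O(d n^{1/\lfloor d/2 \rfloor})$, whereas the lower bound, due to Cohen and Tal, is $\Omega(d n^{1/(d-1)})$. We close this gap by showing that
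$$k = O\big(d n^{1/(d-1)}\big)$$
suffices, for every $d \ge 3$ and every constant error.

For fixed $d \ge 4$, we also find the leading constant in the threshold for $f$ to be non-constant on all sumsets, and show that random polynomials give asymptotically the best bipartite Ramsey graphs of their degree. One of our tools is an analogue of \Freiman's lemma for Hilbert functions that uses only a few translates.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP_d$ be the space of functions $\F_2^n \to \F_2$ given by polynomials of degree at most $d$. By a random polynomial of degree $d$ we mean a uniform element of $\cP_d$. For non-empty $X, Y \subseteq \F_2^n$, write
\[
  \bias_f(X,Y) = \frac{1}{|X||Y|} \sum_{x \in X} \sum_{y \in Y} (-1)^{f(x+y)},
\]
and call $f$ a \emph{$(k,\eps)$-sumset extractor} if $|\bias_f(X,Y)| \le \eps$ whenever $|X|, |Y| \ge 2^k$. This notion, introduced by Chattopadhyay and Li~\cite{CL16}, includes both affine extractors (take $X$ and $Y$ to be cosets of one subspace) and two-source extractors (take them to be supported on disjoint sets of coordinates). How small can $k$ be if $f$ has degree $d$?

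Cohen and Tal~\cite{CT15} answered the corresponding question for affine extractors. For $d$ up to a small multiple of $\log n$, they showed that every $f \in \cP_d$ is constant on an affine subspace of dimension $\Omega(d n^{1/(d-1)})$, and that this order is correct for a random polynomial. The second statement comes from a union bound, and there are far too many sumsets for the same argument to apply to them.

Later, Alrabiah, Goodman, Mosheiff and Ribeiro~\cite{AGMR25} strengthened a theorem of Mrazovi\'c~\cite{Mra16} on random functions by proving that a random polynomial of degree $d$ is a $(k,\eps)$-sumset extractor once
\begin{equation}\label{eq:agmr}
  k \ge C d \, (n/\eps^2)^{1/\lfloor d/2 \rfloor}.
\end{equation}
This left open the correct exponent of $n$. The two bounds on it differ by a factor of up to $2$, and for cubics \eqref{eq:agmr} says nothing at all. Our main theorem shows that the bound of Cohen and Tal is the truth.

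\begin{thm}\label{thm:main}
There is an absolute constant $C > 0$ with the following property. If $d \ge 3$, $0 < \eps \le 1/2$ and
\begin{equation}\label{eq:main}
  k \ge C d \, (n/\eps^{24})^{1/(d-1)},
\end{equation}
then a random polynomial of degree $d$ on $\F_2^n$ is a $(k,\eps)$-sumset extractor with probability $1 - O(2^{-n})$.
\end{thm}

In particular, almost every cubic is a sumset extractor for $k = O(\sqrt{n})$, while no quadratic is one for $k = o(n)$. We have not optimised the exponent of $\eps$. For fixed $d$, our bound improves on \eqref{eq:agmr} by a power of $n$ whenever $\eps \ge n^{-1/50}$, but \eqref{eq:agmr} remains better for very small $\eps$. Exponentially small error was obtained in~\cite{AGMR25} only for two-source extractors of degree~$4$ (see also the very recent two-source constructions of Lewko~\cite{Lew26} and Li~\cite{Li26}). The cubic case of Theorem~\ref{thm:main} gives such an error for sumsets.

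\begin{cor}\label{cor:low-error}
For every $\rho > 0$ there is $\zeta > 0$ such that a random polynomial of degree $3$ is a $(\rho n, 2^{-\zeta n})$-sumset extractor with high probability.
\end{cor}

If we only ask for $f$ to be non-constant, then we can be much more precise. Let $\omega(f)$ be the largest $N$ for which $f$ is constant on some sumset $X + Y$ with $|X| = |Y| = N$, and set
\[
  \kappa = (d! \, n)^{1/(d-1)} \qquad \text{and} \qquad \kappa' = \big((d-1)! \, n\big)^{1/(d-1)}.
\]

\begin{thm}\label{thm:sharp}
For every $d \ge 4$ there are $c, C > 0$ such that, with high probability, a random polynomial $f$ of degree $d$ on $\F_2^n$ satisfies
\[
  c \, 2^{\kappa} \le \omega(f) \le C n \, 2^{\kappa}.
\]
\end{thm}

The lower bound is attained by taking $X = Y$ to be a subspace, so arbitrary sumsets do better than subspaces by a factor of at most $O(n)$.

For a function $f$ on $\F_2^n \times \F_2^n$, let $\omega'(f)$ be the largest $N$ for which $f$ is constant on some $X \times Y$ with $|X| = |Y| = N$. For this parameter, no polynomial is asymptotically better than a random one.

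\begin{thm}\label{thm:ramsey}
Let $d \ge 4$ be fixed. Every polynomial $f$ of degree at most $d$ on $\F_2^n \times \F_2^n$ satisfies $\log_2 \omega'(f) \ge (1 - o(1)) \kappa'$, and a random one satisfies
\[
  \log_2 \omega'(f) = \big(1 + o(1)\big) \kappa'
\]
with high probability.
\end{thm}

The lower bounds in these two theorems follow from standard arguments (see Section~\ref{sec:lower}). For the upper bounds, we use the idea with which Campos, Dahia and Marciano~\cite{CDM24} determined the independence number of sparse random Cayley sum graphs of $\mathbb{Z}_n$. They replace each set by a small subset, its \emph{fingerprint}, and count the fingerprints inside a low-dimensional progression instead of in the whole group. The progression has to be paid for too, at a price proportional to its dimension. To meet this price, they prove a version of \Freiman's lemma in which a few greedily chosen translates already produce a sumset whose size grows with the dimension.

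In our setting, subspaces take the place of progressions, and the size of a sumset is replaced by its Hilbert function. For $Z \subseteq \F_2^n$, let $h_d(Z)$ be the dimension of the space of restrictions to $Z$ of the functions in $\cP_d$. A random polynomial of degree $d$ is constant on a non-empty set $Z$ with probability $2^{1 - h_d(Z)}$. Our analogue of their lemma says that each extra dimension of the set of translates adds a fixed amount to this exponent. Here and below, $\dim T$ denotes the dimension of the linear span of $T$.

\begin{thm}\label{thm:freiman}
Let $j \ge 1$, let $T, Z \subseteq \F_2^n$ both contain $0$, and let $W$ be a subspace containing $Z$. Let $L \colon \F_2^n \to \F_2^m$ be a linear map such that $L(Z)$ contains every vector of weight at most $j$. If $q = \dim T$ and $\tau = m - \dim L(\Span(T) \cap W)$, then
\[
  h_{j+1}(T + Z) \ge (q - m + \tau) \binom{m}{j} + \binom{m}{j+1} - \binom{\tau}{j+1} - q \, h_{j-1}(Z).
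\]
\end{thm}

Small subsets were also used to prove \eqref{eq:agmr}, but they were counted in the whole space, and this is what forces the exponent $1/\lfloor d/2 \rfloor$. We borrow from~\cite{AGMR25} the device of sampling points from those fibres of a linear map that lie over a random translate of a Hamming slice. The cubic case requires a further ingredient, because there the cost of a fingerprint and its Hilbert function agree to first order. We handle it with a container lemma, proved by boosting as in the work of Trevisan, Tulsiani and Vadhan~\cite{TTV09}.

Section~\ref{sec:overview} explains the strategy and reduces Theorem~\ref{thm:main} to three propositions, which are proved in Sections~\ref{sec:translates}, \ref{sec:spread} and~\ref{sec:cubic}. The last of these also contains the proof of Corollary~\ref{cor:low-error}. We prove Theorem~\ref{thm:freiman} in Section~\ref{sec:freiman}, and Theorems~\ref{thm:sharp} and~\ref{thm:ramsey} in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:concluding} lists what remains open.

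\section{Overview of the proof}\label{sec:overview}

From now on, $f$ is a random polynomial of degree $d$ unless we say otherwise, and we drop the subscript from $\bias_f$. Since $f + 1$ has the same distribution as $f$, it is enough to rule out a large positive bias.

Call a family of points \emph{$d$-free} if, for each member, some polynomial in $\cP_d$ equals $1$ at that member and $0$ at all the others. The values of $f$ on a $d$-free family $z_1, \ldots, z_N$ are independent and uniform, so Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
  \pr\bigg( \frac{1}{N} \sum_{i=1}^N (-1)^{f(z_i)} \ge \frac{\gamma}{2} \bigg) \le 2^{-\gamma^2 N/8}.
\end{equation}

Given a biased pair $(X,Y)$, we look for fingerprints $X' \subseteq X$ and $Y' \subseteq Y$ that inherit the bias and whose sums are $d$-free. Naming them directly costs $n(|X'| + |Y'|)$ bits, so \eqref{eq:hoeffding} only helps if both have more than $n$ elements. When $X$ and $Y$ are subspaces of dimension $k$, this asks for $n^2$ free points among only about $k^d$ available. If $X$ and $Y$ lie in a subspace of dimension $R$, however, then the cost drops to
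\[
  nR + R\big(|X'| + |Y'|\big).
\]
We therefore need fingerprints whose sizes increase with $R$.

This is easiest when one set has much larger dimension than the other, since we can then use a basis of the larger one as a set of translates. For non-empty $Y$, define
\[
  \Lambda_\gamma(Y) = \big\{ x \in \F_2^n : \bias(\{x\}, Y) \ge \gamma \big\}.
\]
In the three propositions below, $s \ge d$ is an even integer, $0 < \gamma \le 1/2$ and $K \ge 1$.

\begin{prop}\label{prop:translates}
Let $d \ge 3$ and suppose that $(s/d)^{d-1} \ge 65 n/\gamma^2$. With probability $1 - O(2^{-n})$, every $Y \subseteq \F_2^n$ with $|Y| \ge 2^{5s}$ satisfies
\[
  \dim \Lambda_\gamma(Y) \le 34 \gamma^{-2} \dim Y.
\]
\end{prop}

We will apply this not only to $X$ and $Y$, but also to their large subsets. It then tells us that no such subset has much smaller dimension than $X \cup Y$, which leads to the following definition.

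\begin{defi}
A pair $(X,Y)$ of non-empty sets is $(r,K,s)$-spread, for an integer $r \ge s$, if $\dim(X \cup Y) \le Kr$ and no subspace of dimension less than $r$ contains more than a $2^{-6s}$ proportion of $X$ or of $Y$.
\end{defi}

Such a pair satisfies $|X|, |Y| \ge 2^{6s}$ and $r \le n$. Random points of a spread set tend to be linearly independent, even after we fix $s$ linear forms, and this lets us build fingerprints of size proportional to $r$ on both sides.

\begin{prop}\label{prop:spread}
Let $d \ge 4$, and suppose that $2^s \ge 100 n/\gamma$ and $(s/d)^{\lfloor d/2 \rfloor - 1} \ge 200 K/\gamma^2$. With probability $1 - O(2^{-n})$, we have $\bias(X,Y) < \gamma$ for every $(r,K,s)$-spread pair with
\begin{equation}\label{eq:r-large}
  r (s/d)^{d-2} \ge 300 K n/\gamma^2.
\end{equation}
\end{prop}

\begin{prop}\label{prop:cubic}
Let $d = 3$, and suppose that $s^2 \ge C_0 K n/\gamma^2$ for a large enough absolute constant $C_0$. With probability $1 - O(2^{-n})$, we have $\bias(X,Y) < \gamma$ for every $r$ and every $(r,K,s)$-spread pair.
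\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:translates}, \ref{prop:spread} and~\ref{prop:cubic}]
Set $\gamma = \eps/4$ and $K = 2000\gamma^{-4}$, and let $s$ be the largest even integer that is at most $k/16$. By \eqref{eq:main},
\[
  s/d \ge (C/20) (n/\eps^{24})^{1/(d-1)}.
\]
We also have $2^s \ge \binom{s}{d-1} \ge (s/d)^{d-1}$, and $\lfloor d/2 \rfloor - 1 \ge (d-1)/4$ for $d \ge 4$. As $K/\gamma^2 = O(\eps^{-6})$, the hypotheses of the propositions hold when $C$ is large, and so does \eqref{eq:r-large} for every $r \ge s$. Assume that $f$ satisfies their conclusions, and suppose that $\bias(X_0,Y_0) \ge 4\gamma$ for some sets of size at least $2^k$.

Choose $X_1 \subseteq X_0$ and $Y_1 \subseteq Y_0$ to maximise
\[
  \sum_{x \in X_1} \sum_{y \in Y_1} \big( (-1)^{f(x+y)} - 2\gamma \big).
\]
The maximum is at least $2\gamma |X_0||Y_0|$, so $|X_1|, |Y_1| \ge 2\gamma \cdot 2^k$. Deleting a point cannot increase the sum, and hence $X_1 \subseteq \Lambda_{2\gamma}(Y_1)$ and $Y_1 \subseteq \Lambda_{2\gamma}(X_1)$. Every non-empty $Z \subseteq Y_1$ therefore has $\bias(X_1,Z) \ge 2\gamma$, which implies that
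\begin{equation}\label{eq:many-biased}
  |X_1 \cap \Lambda_\gamma(Z)| \ge \gamma |X_1|.
\end{equation}
The same holds with $X_1$ and $Y_1$ exchanged.

Among all subsets of $X_1$ and of $Y_1$ with at least $2^{5s}$ elements, let $Z$ have the least dimension, and denote this dimension by $r$. Note that $r \ge 5s$. By symmetry, we may assume that $Z \subseteq Y_1$. Define
\[
  X = X_1 \cap \Lambda_\gamma(Z) \qquad \text{and} \qquad Y = Y_1 \cap \Lambda_\gamma(X).
\]
By \eqref{eq:many-biased}, both sets have at least $2\gamma^2 2^k \ge 2^{11s}$ elements. Two applications of Proposition~\ref{prop:translates} give
\[
  \dim(X \cup Y) \le (34\gamma^{-2} + 34^2 \gamma^{-4}) r \le Kr.
\]
By the choice of $r$, a subspace of smaller dimension contains fewer than $2^{5s}$ points of either set. Thus $(X,Y)$ is $(r,K,s)$-spread. But $Y \subseteq \Lambda_\gamma(X)$ implies that $\bias(X,Y) \ge \gamma$, contradicting Proposition~\ref{prop:spread} or~\ref{prop:cubic}.
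\end{proof}

\section{Bounding the dimension via few translates: proof of Proposition~\ref{prop:translates}}\label{sec:translates}

We begin with the simplest case of the principle behind Theorem~\ref{thm:freiman}, in which the translates lie in independent cosets of a subspace.

\begin{obs}\label{obs:translates}
Let $y_1, \ldots, y_m$ be a $(d-1)$-free family in a subspace $V$, and let $x_1, \ldots, x_t$ be linearly independent modulo $V$. Then the $tm$ sums $x_i + y_j$ are $d$-free.
\end{obs}

\begin{proof}
Let $\lambda_i$ be a linear form that equals $1$ at $x_i$ and vanishes on $V$ and at the other translates. Let $g_j \in \cP_{d-1}$ equal $1$ at $y_j$ and $0$ on the rest of the family. Then $\lambda_i(z) g_j(z + x_i)$ equals $1$ at $x_i + y_j$ and $0$ at all the other sums.
\end{proof}

To find free families that inherit a bias, we use the following form of the leftover hash lemma~\cite{HILL99}.

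\begin{lem}\label{lem:hash}
Let $s \ge 2$, and let $X, Y \subseteq \F_2^n$ have size at least $2^{5s}$. There is a linear map $L \colon \F_2^n \to \F_2^s$ such that each of its fibres contains a $(1 \pm 2^{-s}) 2^{-s}$ proportion of $X$ and of $Y$.
\end{lem}

\begin{proof}
Choose $L$ uniformly, and let $p_w$ be the proportion of $X$ that it maps to $w$. Two distinct points collide with probability $2^{-s}$, so
\[
  \E \sum_w (p_w - 2^{-s})^2 \le \frac{1}{|X|} \le 2^{-5s}.
\]
By Markov's inequality, the sum exceeds $2^{-4s}$ with probability at most $1/4$. The same holds for $Y$, so some $L$ works for both.
\end{proof}

We will use this as in~\cite{AGMR25}. Suppose that $u \in \F_2^s$ is fixed, $b \in \F_2^s$ is uniform, and $y$ is uniform in $Y \cap L^{-1}(b + u)$. Then, for every $\phi \colon Y \to [-1,1]$,
\begin{equation}\label{eq:marginal}
  \bigg| \E \, \phi(y) - \frac{1}{|Y|} \sum_{z \in Y} \phi(z) \bigg| \le 2^{-s}.
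\end{equation}
Moreover, if $u$ has weight $j$, then the polynomial
\begin{equation}\label{eq:selector}
  \prod_{i \,:\, u_i = 1} \big( L_i(z) + b_i \big)
\end{equation}
has degree at most $j$, equals $1$ on the fibre over $b + u$, and vanishes on the fibre over $b + u'$ for every other $u'$ of weight $j$.

\begin{proof}[Proof of Proposition~\ref{prop:translates}]
Let $m = \lceil 64 n/\gamma^2 \rceil$. By assumption, we can fix distinct $u_1, \ldots, u_m \in \F_2^s$ of weight $d-1$. Suppose that $Y$ violates the conclusion, and write $V = \Span(Y)$, $r = \dim V$ and $t = \lceil 32 r/\gamma^2 \rceil$. Since $\dim \Lambda_\gamma(Y) \ge t + r$, there are $x_1, \ldots, x_t \in \Lambda_\gamma(Y)$ that are linearly independent modulo $V$.

Take $L$ from Lemma~\ref{lem:hash}, choose $b$ uniformly, and choose $y_j$ uniformly from $Y \cap L^{-1}(b + u_j)$. By \eqref{eq:selector}, the $y_j$ are always $(d-1)$-free, so the sums $x_i + y_j$ are $d$-free by Observation~\ref{obs:translates}. By \eqref{eq:marginal}, the expected average of $(-1)^{f(x_i + y_j)}$ is at least $\gamma - 2^{-s} \ge \gamma/2$. Hence some outcome has average at least $\gamma/2$.

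We now take a union bound over these fingerprints. Choosing $V$, then the $y_j$ inside $V$, and then the $x_i$, we see that there are at most
\[
  2^{nr + rm + nt} \le 2^{\gamma^2 tm/16}
\]
of them for each $r$. By \eqref{eq:hoeffding}, the probability that one of them has average at least $\gamma/2$ is at most $2^{-\gamma^2 tm/16} \le 2^{-4nr}$. Summing over $r \ge 1$ completes the proof.
\end{proof}

\section{Fingerprints for spread pairs: proof of Proposition~\ref{prop:spread}}\label{sec:spread}

In the previous section, we took one point from each fibre. For a spread pair, we can take about $r/2$. We spend $d-2$ of the degree on selecting a pair of fibres, and the remaining $2$ on selecting one point in each of them.

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Let $a = \lfloor d/2 \rfloor - 1$ and $a' = d - 2 - a$. Let $U \subseteq \F_2^s$ consist of the vectors of weight $a$ supported on the first $s/2$ coordinates, and $U'$ of those of weight $a'$ supported on the last $s/2$. Then
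\begin{equation}\label{eq:U}
  |U|, |U'| \ge (s/d)^a \ge 200K/\gamma^2 \qquad \text{and} \qquad |U||U'| \ge (s/d)^{d-2}.
\end{equation}

Suppose that $(X,Y)$ is $(r,K,s)$-spread and that $\bias(X,Y) \ge \gamma$. Let $t = \lfloor r/2 \rfloor \ge r/3$, take $L$ from Lemma~\ref{lem:hash}, and choose $b, b' \in \F_2^s$ independently and uniformly. For each $u \in U$, let $X_u$ be a sequence of $t$ independent uniform elements of $X \cap L^{-1}(b + u)$. Define $Y_{u'}$ for $u' \in U'$ in the same way, using $Y \cap L^{-1}(b' + u')$. Our fingerprints are the concatenations $X'$ of the $X_u$ and $Y'$ of the $Y_{u'}$.

Call an outcome \emph{good} if, for all $u$ and $u'$, the $2t$ points of $X_u$ and $Y_{u'}$ are linearly independent. As the pair is spread, each of these points lies in the span of the previous ones with probability at most $2^{1-5s}$. An outcome therefore fails to be good with probability at most $2^s \cdot n \cdot 2^{1-5s} \le 2^{-s}$.

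In a good outcome, the $N = t^2 |U||U'|$ sums of a point of $X'$ and a point of $Y'$ are $d$-free. Indeed, given $x \in X_u$ and $y \in Y_{u'}$, let $\lambda_x$ be a linear form that equals $1$ at $x$ and $0$ at the other $2t - 1$ points of $X_u$ and $Y_{u'}$, and define $\lambda_y$ similarly. The polynomial \eqref{eq:selector} for the vector $u + u'$ and the shift $b + b'$ has degree at most $d-2$. Its product with $\lambda_x \lambda_y$ equals $1$ at $x + y$ and $0$ at all the other sums.

Since $X'$ and $Y'$ are independent, \eqref{eq:marginal} shows that the expected average of $(-1)^f$ over the $N$ sums is at least $\gamma - 2 \cdot 2^{-s}$. Some good outcome thus has average at least $\gamma - 3 \cdot 2^{-s} \ge \gamma/2$.

Both fingerprints lie in a subspace of dimension at most $Kr$. For each $r$, the logarithm to base $2$ of the number of possibilities is therefore at most
\[
  nKr + Krt\big(|U| + |U'|\big) \le \frac{\gamma^2 N}{32} + \frac{\gamma^2 N}{32},
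\]
where we bounded each term using \eqref{eq:r-large}, \eqref{eq:U} and $r \le 3t$. By \eqref{eq:hoeffding}, the probability that one of them has average at least $\gamma/2$ is at most $2^{-\gamma^2 N/16} \le 2^{-2nKr}$. It remains only to sum over~$r$.
\end{proof}

\section{Containers for cubics: proof of Proposition~\ref{prop:cubic}}\label{sec:cubic}

A random polynomial of degree $3$ can be generated as $f = F + c$, where $c \in \F_2$ is uniform and $F$ is a uniform homogeneous cubic in the formal ring $\F_2[z_1, \ldots, z_n]$. Writing $\nabla F$ for the formal gradient, we have
\[
  F(x+y) = F(x) + \langle \nabla F(x), y \rangle + \langle x, \nabla F(y) \rangle + F(y).
\]
In other words, $f(x+y) = \langle \alpha(x), \beta(y) \rangle$, where
\begin{equation}\label{eq:inner}
  \alpha(x) = \big(x, \nabla F(x), F(x), 1\big) \qquad \text{and} \qquad \beta(y) = \big(\nabla F(y), y, 1, F(y) + c\big).
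\end{equation}

This identity shows why the previous argument fails. Inside a subspace of dimension $R$, each point of a fingerprint reveals only about $R$ random bits, and it also costs $R$ bits to name. Our only margin is that a large set contains many fingerprints, so we cannot afford the factor $\gamma^2$ in \eqref{eq:hoeffding}.

We will instead show that a bias in an inner product forces one of the two sides to concentrate on a set of about square-root size, and that the graph of $\nabla F$ evades such sets. For exactly orthogonal sets, this is the approach of Pudl\'ak and R\"odl~\cite{PR04}, with subspaces as the containers.

\begin{lem}\label{lem:containers}
For every $D \ge 1$ and $0 < \gamma \le 1/2$, there is a family $\cC$ of at most $2^{O(D^2/\gamma^2)}$ subsets of $\F_2^D$, each of size at most $8\gamma^{-1} 2^{D/2}$, with the following property. If $\alpha$ and $\beta$ are independent random elements of $\F_2^D$ and $\E (-1)^{\langle \alpha, \beta \rangle} \ge \gamma$, then some $\Gamma \in \cC$ satisfies
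\[
  \max\big\{ \pr(\alpha \in \Gamma), \pr(\beta \in \Gamma) \big\} \ge \gamma/8.
\]
\end{lem}

\begin{proof}
Let $\eta = \gamma/8$. For a probability measure $\mu$ on $\F_2^D$, let $\Gamma(\mu) = \{z : \mu(z) \ge \eta 2^{-D/2}\}$, and note that $|\Gamma(\mu)| \le 2^{D/2}/\eta$. The \emph{tests} for $\mu$ are the functions $\pm(-1)^{\langle \cdot, w \rangle}$ for $w \in \F_2^D$, together with $-1_{\Gamma(\mu)}$.

Given a probability measure $\pi$, start with $\mu$ uniform. While some test $\phi$ satisfies $\E_\pi \phi - \E_\mu \phi > \eta$, replace $\mu$ by the probability measure proportional to $e^{\eta\phi}\mu$. By Hoeffding's lemma, each step changes the relative entropy $\sum_z \pi(z) \ln(\pi(z)/\mu(z))$ by
\[
  \ln \E_\mu e^{\eta\phi} - \eta \, \E_\pi \phi \le \eta \, \E_\mu \phi + \frac{\eta^2}{2} - \eta \, \E_\pi \phi < -\frac{\eta^2}{2}.
\]
The relative entropy is non-negative and initially at most $D$, so there are at most $2D/\eta^2$ steps. Each step has at most $2^{D+1} + 1$ possible outcomes. There are thus $2^{O(D^2/\gamma^2)}$ possible final measures $\mu$, and we let $\cC$ consist of their sets $\Gamma(\mu)$.

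Let $\mu$ and $\nu$ be the final measures for the laws of $\alpha$ and $\beta$, and suppose that the conclusion fails. The last test then gives $\mu(\Gamma(\mu)), \nu(\Gamma(\nu)) \le 2\eta$. The other tests allow us to replace the law of $\alpha$ by $\mu$, and then that of $\beta$ by $\nu$, changing $\E(-1)^{\langle \alpha, \beta \rangle}$ by at most $\eta$ each time. Let $\mu'$ and $\nu'$ be the restrictions of $\mu$ and $\nu$ to the complements of $\Gamma(\mu)$ and $\Gamma(\nu)$. The Hadamard matrix has norm $2^{D/2}$, so
\[
  \gamma \le 6\eta + \sum_{z,w} \mu'(z) \nu'(w) (-1)^{\langle z, w \rangle} \le 6\eta + 2^{D/2} \|\mu'\|_2 \|\nu'\|_2 \le 7\eta,
\]
a contradiction.
\end{proof}

The second ingredient is that a spread set contains many tuples at which the gradients of $F$ are nearly independent. Call $(x_1, \ldots, x_m) \in (\F_2^R)^m$ \emph{generic} if the linear map
\[
  F \mapsto \big( \nabla F(x_1), \ldots, \nabla F(x_m) \big),
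\]
defined on homogeneous cubics in $R$ variables, has rank at least $(R - 2s)m$.

\begin{lem}\label{lem:generic}
Let $s \ge 2$ be even, let $s \le r \le s^2$, and set $m = s^2 \lfloor r/s \rfloor/4$. Let $Z \subseteq \F_2^R$ be non-empty, and suppose that no subspace of dimension less than $r$ contains more than a $2^{-5s}$ proportion of $Z$. Then $Z^m$ contains at least $2^{(4s-2)m}$ generic tuples.
\end{lem}

\begin{proof}
We have $|Z| \ge 2^{5s}$, so Lemma~\ref{lem:hash} gives a linear map $L \colon \F_2^R \to \F_2^s$ whose fibres each contain at least $2^{-s-1}|Z| \ge 2^{4s-1}$ points of $Z$. Let $t = \lfloor r/s \rfloor$. For each $1 \le u \le s/2 < v \le s$, choose $t$ independent uniform points of $Z \cap L^{-1}(e_u + e_v)$, for a total of $m$ points. Let $P_i$ be the subfamily on which $L_i = 1$.

For $u$ and $v$ as above, $P_u \cup P_v$ has at most $st \le r$ members. The probability that any of these families is linearly dependent is thus at most $(s^2/4) \cdot r \cdot 2^{1-4s} \le 1/2$. It suffices to show that all the other outcomes are generic.

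Regard gradients as linear forms, and work modulo the span of $L_1, \ldots, L_s$. Fix $x \in P_u \cap P_v$. Let $\mu$ be a linear form that equals $1$ at $x$ and $0$ on the rest of $P_u$, and let $\lambda$ be any linear form that vanishes on $P_u$. The gradient of the cubic $L_u \mu \lambda$ at a point $z$ is congruent to
\[
  L_u(z) \big( \lambda(z) \mu + \mu(z) \lambda \big).
\]
This equals $\lambda$ at $z = x$, and $0$ at each of the other $m - 1$ points. We can do the same with $v$ in place of $u$. Adding the two constructions, we obtain at $x$ any form that vanishes on
\[
  \Span(P_u) \cap \Span(P_v) = \Span(P_u \cap P_v),
\]
which has dimension $t \le s$. Each point therefore contributes at least $R - t - s \ge R - 2s$ to the rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Fix a basis of every subspace $V \subseteq \F_2^n$. This identifies $V$ with $\F_2^R$, where $R = \dim V$, and the restriction $F_V$ of $F$ is then a uniform homogeneous cubic in $R$ variables. As $C_0$ is large, we have $n \le s^2$ and $2^s \ge 64/\gamma$.

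Suppose that $(X,Y)$ is $(r,K,s)$-spread and that $\bias(X,Y) \ge \gamma$. Let $V = \Span(X \cup Y)$, so that $R \le \min\{n, Kr\}$. Apply Lemma~\ref{lem:containers}, with $D = 2R + 2$, to the vectors \eqref{eq:inner} defined by $F_V$. Discard the last two coordinates of the container and, if necessary, swap the first two blocks. This gives a set $\Gamma \subseteq \F_2^{2R}$ of size at most $16\gamma^{-1} 2^R$ such that
\[
  Z(V,\Gamma) = \big\{ z \in V : (z, \nabla F_V(z)) \in \Gamma \big\}
\]
contains at least a $\gamma/8 \ge 2^{-s}$ proportion of $X$ or of $Y$. Applying Lemma~\ref{lem:generic} to that part of $X$ or $Y$, we find at least $2^{(4s-2)m}$ generic tuples in $Z(V,\Gamma)^m$, where $m = s^2 \lfloor r/s \rfloor/4 \ge sr/8$.

Now fix $r$, $V$ and $\Gamma$. The gradients at a generic tuple take any prescribed values with probability at most $2^{-(R-2s)m}$. The expected number of generic tuples in $Z(V,\Gamma)^m$ is therefore at most
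\[
  |\Gamma|^m \, 2^{-(R-2s)m} \le (16/\gamma)^m \, 2^{2sm}.
\]
By Markov's inequality, their number reaches $2^{(4s-2)m}$ with probability at most
\[
  (64/\gamma)^m \, 2^{-2sm} \le 2^{-sm} \le 2^{-s^2 r/8}.
\]
For each $r$, there are $2^{O(nKr/\gamma^2)}$ choices of $V$ and $\Gamma$, because $R^2 \le nKr$. If $C_0$ is large, then the total probability is at most $\sum_{r \ge 1} 2^{-nr}$, as required.
\end{proof}

To deduce Corollary~\ref{cor:low-error}, we combine \eqref{eq:inner} with approximate duality. Ben-Sasson and Ron-Zewi~\cite{BR15} derived the following statement from the polynomial \Freiman--Ruzsa conjecture, precisely in order to turn Ramsey graphs of low rank into extractors. That conjecture has since been proved by Gowers, Green, Manners and Tao~\cite{GGMT25}.

\begin{thm}[\cite{BR15, GGMT25}]\label{thm:duality}
For all $\theta > \delta > 0$ there is $\zeta > 0$ such that the following holds for large $D$. If $A, B \subseteq \F_2^D$ have size greater than $2^{\theta D}$ and $|\E_{a \in A, b \in B} (-1)^{\langle a, b \rangle}| \ge 2^{-\zeta D}$, then the inner product is constant on $A' \times B'$ for some $A' \subseteq A$ and $B' \subseteq B$ with $|A'| \ge 2^{-\delta D}|A|$ and $|B'| \ge 2^{-\delta D}|B|$.
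\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:low-error}]
The maps in \eqref{eq:inner} are injective. Apply Theorem~\ref{thm:duality} with $D = 2n + 2$, $\theta = \rho/3$ and $\delta = \rho/6$. If $|X|, |Y| \ge 2^{\rho n}$ and $|\bias(X,Y)| > 2^{-\zeta n}$, then $f$ is constant on the sum of two sets of size at least $2^{\rho n/2}$. By Theorem~\ref{thm:main} with $\eps = 1/2$, with high probability there are no such sets.
\end{proof}

\section{A \Freiman\ lemma for Hilbert functions: proof of Theorem~\ref{thm:freiman}}\label{sec:freiman}

As in~\cite{CDM24}, we add the translates one at a time, and use a linear form that vanishes on the earlier ones to show that each makes a new contribution. The directions that we would like to use may lie in $\Span(T)$ but not in $T$. We get around this by working modulo polynomials of lower degree, which is the source of the error term.

\begin{proof}[Proof of Theorem~\ref{thm:freiman}]
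Write $D_x g(z) = g(z + x) + g(z)$, and recall that $D_x$ lowers degrees. Let $\mathcal{R}$ be the space of functions $Z \to \F_2$ modulo the restrictions of $\cP_{j-1}$. For $g \in \cP_{j+1}$, let $\Phi_x(g) \in \mathcal{R}$ be the class of $D_x g$. Since
\[
  D_{x+x'} g = D_x g + D_{x'} g + D_x D_{x'} g,
\]
the map $x \mapsto \Phi_x(g)$ is linear. If $g$ vanishes on $T + Z$, which contains $Z$, then $\Phi_x(g) = 0$ for all $x \in T$, and hence for all $x \in U = \Span(T)$. For any basis $x_1, \ldots, x_q$ of $U$, it follows that
\begin{equation}\label{eq:greedy}
  h_{j+1}(T + Z) \ge \sum_{i=1}^q \rho_i, \qquad \text{where} \qquad \rho_i = \dim \Phi_{x_i}\Big( \bigcap_{l < i} \ker \Phi_{x_l} \Big).
\end{equation}

We bound $\rho_i$ using polynomials $g = \lambda \cdot (p \circ L)$, where $\lambda$ is a linear form and $p$ has degree at most $j$ on $\F_2^m$. For these,
\begin{equation}\label{eq:leibniz}
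  \Phi_x(g) = \lambda(x) \, (p \circ L) + \lambda \cdot D_x(p \circ L) \quad \text{in } \mathcal{R}.
\end{equation}
Such a $p$ is determined by its values on the vectors of weight at most $j$, and therefore by the restriction of $p \circ L$ to $Z$. So if $p$ ranges over a space of dimension $N$, then the classes of $p \circ L$ span a subspace of $\mathcal{R}$ of dimension at least $N - h_{j-1}(Z)$.

Choose the basis in three batches: start with a basis of $U \cap W \cap \ker L$, extend it to a basis of $U \cap W$, and extend that to a basis of $U$. The second batch has $m - \tau$ elements.

Suppose that $x_i$ is in one of the first two batches, and let $a$ be the dimension of the span of $L(x_1), \ldots, L(x_i)$. Take $\lambda$ equal to $1$ at $x_i$ and $0$ at the earlier basis vectors, and let $p$ be invariant under translation by that span. By \eqref{eq:leibniz}, we have $\Phi_{x_l}(g) = 0$ for $l < i$ and $\Phi_{x_i}(g) = p \circ L$. Hence
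\[
  \rho_i \ge \binom{m-a}{j} - h_{j-1}(Z).
\]
Here $a = 0$ throughout the first batch, and $a$ runs from $1$ to $m - \tau$ in the second.

If $x_i$ is in the third batch, then we can ask in addition that $\lambda$ vanishes on $W$. The last term of \eqref{eq:leibniz} then vanishes on $Z$ for every $p$, so $\rho_i \ge \binom{m}{j} - h_{j-1}(Z)$. The theorem now follows from \eqref{eq:greedy} and the identity $\sum_{a=1}^{m-\tau} \binom{m-a}{j} = \binom{m}{j+1} - \binom{\tau}{j+1}$.
\end{proof}

\section{The sharp upper bounds}\label{sec:upper}

In this section, $d \ge 4$ is fixed and $n$ is large. Implicit constants may depend on $d$, and on $\delta$ when it is present. We can no longer lose a constant proportion of the entropy when hashing, so we replace Lemma~\ref{lem:hash} by the following statement.

\begin{lem}\label{lem:ball}
If $X, Y \subseteq \F_2^n$ have size at least $4 \binom{k}{\le d-1} 2^k$, then there are $x_0 \in X$, $y_0 \in Y$ and a linear map $L \colon \F_2^n \to \F_2^k$ such that both $L(X + x_0)$ and $L(Y + y_0)$ contain every vector of weight at most $d-1$.
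\end{lem}

\begin{proof}
Choose $L$ and $b \in \F_2^k$ uniformly. The vectors $L(x) + b$ are uniform and pairwise independent. By Chebyshev's inequality, a given vector is missing from $L(X) + b$ with probability at most $2^k/|X|$, and similarly for $Y$. In some outcome, neither set misses a vector of weight at most $d - 1$, and we take $x_0$ and $y_0$ with $L(x_0) = L(y_0) = b$.
\end{proof}

\subsection{Reducing to sets of small dimension}

We first use the earlier sections to show that only sets of dimension $O(\kappa)$ matter. The next lemma covers both sumsets, where $G_1 = G_2 = \F_2^n$, and rectangles, where $G_1$ and $G_2$ are the two factors of $\F_2^{2n}$.

\begin{lem}\label{lem:low-dim}
Let $\delta > 0$ be fixed, let $G_1, G_2 \subseteq \F_2^{n'}$ be subspaces of dimension $n$, where $n' \le 2n$, and let $f$ be a random polynomial of degree $d$ on $\F_2^{n'}$. With high probability, $\dim(X \cup Y) = O(\kappa')$ whenever $X \subseteq G_1$ and $Y \subseteq G_2$ have size at least $2^{(1+\delta)\kappa'}$ and $f$ is constant on $X + Y$.
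\end{lem}

\begin{proof}
Call a set \emph{large} if it has at least $2^{(1+\delta/2)\kappa'}$ elements. Let $\ell = \lceil (1 + \delta/3)\kappa' \rceil$ and $m = \binom{\ell}{d-1}$, so that $m \ge (1 + \delta) n$. By Lemma~\ref{lem:ball} and \eqref{eq:selector}, every large set contains a $(d-1)$-free family of $m$ points.

Let $J = \lceil 3(1+\delta)/\delta \rceil$. Suppose that $f$ is constant on $X + Z$, where $X \subseteq G_1$, the set $Z \subseteq G_2$ is large of dimension $r$, and $\dim X \ge (J+1) r$. By Observation~\ref{obs:translates}, $f$ is then constant on a $d$-free family formed by $Jr$ translates of $m$ points of $Z$. There are at most $2^{nr + rm + nJr}$ such families, so this has probability at most
\[
  2^{nr + rm + nJr + 1 - Jrm} \le 2^{1 - rm}.
\]
With high probability, therefore, it happens for no $r$, and the same is true with $G_1$ and $G_2$ exchanged.

Now let $X$ and $Y$ be as in the statement, and let $r$ be the least dimension of a large subset of either of them. Applying the previous paragraph twice gives $\dim(X \cup Y) \le Kr$, where $K = 2(J+1)^2$. Thus $(X,Y)$ is $(r,K,s)$-spread, where $s$ is the largest even integer that is at most $\delta\kappa'/12$. By Proposition~\ref{prop:spread}, applied to $f$ and $f+1$ with $\gamma = 1/2$, with high probability \eqref{eq:r-large} fails for all such pairs. Hence $r = O(n/s^{d-2}) = O(\kappa')$.
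\end{proof}

\subsection{The cost of a fingerprint}

Let $k = \Theta(n^{1/(d-1)})$, let $V$ be a subspace of dimension $O(k)$, and let $L \colon V \to \F_2^k$ be linear. Suppose that $0 \in Y \subseteq V$, and that $L(Y)$ contains every vector of weight at most $d-1$. We will assemble our fingerprints from the following pieces.

\begin{enumerate}
  \item The set $Y^\circ \subseteq Y$ consists of $0$ and a basis of $\Span(Y)$.
  \item The sets $Y^{[d-2]} \subseteq Y^{[d-1]} \subseteq Y$ contain $0$, and $L$ maps $Y^{[j]}$ bijectively onto the vectors of weight at most $j$.
  \item For $1 \le u \le k$, the set $T_u(Y)$ is a maximal affinely independent subset of the layer
  \[
    \big\{ y \in Y : L_1(y) = \cdots = L_{u-1}(y) = 0, \ L_u(y) = 1 \big\}.
  \]
\end{enumerate}

The image of this layer contains $e_u$ and $e_u + e_v$ for all $v > u$, so $L$ maps its affine hull onto an affine space of dimension $k - u$. Write $k - u + c_u(Y)$ for the dimension of the hull, and define
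\[
  \Sigma(Y) = \sum_{u=1}^k c_u(Y) \binom{k-u}{d-2}.
\]
Only one of the pieces is expensive, and $\Sigma(Y)$ measures its cost.

\begin{obs}\label{obs:count}
Given $V$, there are $2^{O(n)}$ possibilities for $L$, $Y^\circ$, $Y^{[d-2]}$ and the sets $T_u(Y)$. These determine $\Sigma(Y)$, and leave at most $2^{\Sigma(Y)}$ possibilities for $Y^{[d-1]}$.
\end{obs}

\begin{proof}
The first list consists of a linear map and $O(k^2 + k^{d-2})$ points of $V$. Since $d \ge 4$, it can be described with $O(k^{d-1}) = O(n)$ bits. There are $\binom{k-u}{d-2}$ vectors of weight $d-1$ whose first non-zero coordinate is $u$, and each has $2^{c_u(Y)}$ preimages in the affine hull of $T_u(Y)$.
\end{proof}

The point of the argument is that a large cost $\Sigma(Y)$ forces the layers to have large dimension, which in turn increases the Hilbert function. We add up their contributions as follows.

\begin{obs}\label{obs:layers}
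Let $S_1, \ldots, S_k \subseteq V$. If $L_u$ equals $1$ on $S_u$ and $0$ on $S_v$ for all $v > u$, then $h_j\big(\bigcup_u S_u\big) \ge \sum_u h_{j-1}(S_u)$.
\end{obs}

\begin{proof}
The polynomials $L_u \cdot g$ with $g \in \cP_{j-1}$ vanish on the later sets, and their restrictions to $S_u$ form a space of dimension $h_{j-1}(S_u)$.
\end{proof}

\subsection{Sumsets}

For sumsets, we choose between two fingerprints according to the size of $\Sigma(Y)$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Let $k = \lceil \kappa \rceil + d + C_1$, where $C_1$ is a large integer depending on $d$, and write $M = \binom{k}{d-1}$. For large $n$ we have $k \le 2\kappa$, so the implicit constants below do not depend on $C_1$. Note that
\begin{equation}\label{eq:M}
  \frac{M}{d} \ge \frac{(k-d)^{d-1}}{d!} \ge n \Big( 1 + \frac{C_1}{\kappa} \Big) \qquad \text{and} \qquad \binom{k}{d} = \frac{kM}{d} - O(n).
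\end{equation}
It suffices to show that, with high probability, $f$ is not constant on the sum of two sets of size at least $4\binom{k}{\le d-1} 2^k$. As $\kappa/\kappa'$ is a constant larger than $1$, Lemma~\ref{lem:low-dim} allows us to consider only sets of dimension $O(k)$.

By Lemma~\ref{lem:ball}, we can write each such sumset as $z_0 + X + Y$, where $X$ and $Y$ both satisfy the assumptions of the previous subsection for a common map $L$. Let $V = \Span(X \cup Y)$ and $R = \dim V$, so that $k \le R = O(k)$. By symmetry, we may assume that $q = \dim X \ge \dim Y$. Set $\sigma = (R-k)M/d$.

Suppose first that $\Sigma(Y) \ge \sigma$. In this case, we use
\[
  S = z_0 + X^{[d-2]} + \bigcup_{u=1}^k T_u(Y).
\]
Let $X_{>u}$ be the subset of $X^{[d-2]}$ on which $L_1, \ldots, L_u$ vanish. Apply Theorem~\ref{thm:freiman} to a translate of $T_u(Y)$ containing $0$ and to $Z = X_{>u}$, with $j = d-2$, $W = \F_2^n$ and the map $(L_{u+1}, \ldots, L_k)$. Here $\tau = 0$, so
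\[
  h_{d-1}\big(T_u(Y) + X_{>u}\big) \ge c_u(Y) \binom{k-u}{d-2} + \binom{k-u}{d-1} - O(k^{d-2}).
\]
Summing over $u$ with Observation~\ref{obs:layers}, and using \eqref{eq:M}, we obtain
\[
  h_d(S) \ge \Sigma(Y) + \binom{k}{d} - O(n) \ge \frac{RM}{d} - O(n).
\]
By Observation~\ref{obs:count}, at most $2^{nR + O(n)}$ sets $S$ arise in this way for each $R$.

Now suppose that $\Sigma(Y) < \sigma$. This time, we use
\[
  S = z_0 + X^\circ + Y^{[d-1]}.
\]
Apply Theorem~\ref{thm:freiman} with $T = X^\circ$, $Z = Y^{[d-1]}$, $j = d-1$ and $W = \Span(Y)$. The spans of $X$ and $Y$ intersect in dimension at least $k - \tau$, so $R - k \le 2(q-k) + \tau$. Since $\binom{\tau}{d} \le \tau M/d \le \tau M/2$, it follows that
\[
  h_d(S) \ge \binom{k}{d} + \frac{(R-k)M}{2} - O(n) \ge \frac{RM}{d} + \sigma - O(n),
\]
where the last step uses $d \ge 4$. By Observation~\ref{obs:count}, at most $2^{nR + \sigma + O(n)}$ sets $S$ arise in this way for each $R$.

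In both cases $S \subseteq z_0 + X + Y$, and $f$ is constant on $S$ with probability $2^{1 - h_d(S)}$. By \eqref{eq:M} and $R \ge \kappa$, the probability that $f$ is constant on one of these sets is at most
\[
  \sum_{R = k}^{O(k)} 2^{nR - RM/d + O(n)} \le 2^{-C_1 n + O(n)},
\]
which tends to $0$ if $C_1$ is large enough.
\end{proof}

\subsection{Rectangles}

Here the Hilbert function is that of a product, and a single fingerprint suffices.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ramsey}]
Fix $\delta > 0$, and let $k = \lceil (1+\delta)\kappa' \rceil$ and $M = \binom{k}{d-1} \ge (1+\delta) n$. We show that, with high probability, $f$ is not constant on any rectangle whose sides have size at least $2^{(1+2\delta)\kappa'}$. By Lemmas~\ref{lem:low-dim} and~\ref{lem:ball}, it is enough to consider translates of $X \times Y$, where $X$ and $Y$ have dimensions $q, q' = O(k)$ and satisfy the assumptions under which we defined the pieces above. Let
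\[
  X' = X^\circ \cup X^{[d-1]} \cup \bigcup_{u=1}^k T_u(X),
\]
and define $Y'$ in the same way. By Observation~\ref{obs:count}, for given values of $q$, $q'$, $\Sigma(X)$ and $\Sigma(Y)$, the number of possible translates of $X' \times Y'$ is at most
\begin{equation}\label{eq:rectangle-count}
  2^{n(q+q') + \Sigma(X) + \Sigma(Y) + O(n)}.
\end{equation}

Put $a_j = h_j(X') - h_{j-1}(X')$ and $b_j = h_j(Y') - h_{j-1}(Y')$. Multiplying bases of the functions on $X'$ and on $Y'$ that are adapted to the degree shows that
\[
  h_d(X' \times Y') \ge \sum_{j=1}^{d-1} a_j b_{d-j}.
\]
We have $a_1 = q$. For $j \le d-1$, we have $\binom{k}{\le j} \le h_j(X') = O(k^j)$, and hence $a_j \ge \binom{k}{j} - O(k^{j-1})$. Applying Observation~\ref{obs:layers} to the sets $T_u(X)$ gives the stronger bound
\[
  a_2 \ge \binom{k}{2} + c(X) - O(k), \qquad \text{where} \qquad c(X) = \sum_{u=1}^k c_u(X) = O(k^2).
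\]
The corresponding bounds hold for the $b_j$.

The terms $j = 1$ and $j = d-1$ contribute at least $M(q + q') - O(n)$. The terms with $j \in \{2, d-2\}$ contribute at least
\[
  \big( c(X) + c(Y) \big) \binom{k}{d-2} - O(n) \ge \Sigma(X) + \Sigma(Y) - O(n).
\]
This is also true when $d = 4$, as we see by expanding the single term $a_2 b_2$. Comparing with \eqref{eq:rectangle-count}, the probability that $f$ is constant on one of these fingerprints is at most
\[
  2^{-(M - n)(q + q') + O(n)} \le 2^{-2\delta nk + O(n)}.
\]
The four parameters take only polynomially many values, so the result follows.
\end{proof}

\section{The lower bounds}\label{sec:lower}

For Theorem~\ref{thm:sharp}, it is enough to apply the second moment method to subspaces.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Let $g(j) = \sum_{i=1}^d \binom{j}{i}$, and note that $g(j)/j$ is increasing and equal to $j^{d-1}/d! + O(j^{d-2})$. If $k = \lfloor \kappa \rfloor - C_2$ for a large integer $C_2$ depending on $d$, it follows that $g(j) \le j(n - 3k)$ for all $j \le k$.

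Let $N$ count the $k$-dimensional linear subspaces on which $f$ is constant. Each subspace is counted with probability $2^{-g(k)}$. Two subspaces that intersect in dimension $j$ are coordinate subspaces in a suitable basis. Counting monomials, both are counted with probability $2^{-2g(k) + g(j)}$. A random $k$-dimensional subspace meets a fixed one in dimension at least $j$ with probability at most $2^{kj} \cdot 2^{-j(n-k)}$. Therefore
\[
  \frac{\E[N^2]}{\E[N]^2} \le 1 + \sum_{j=1}^k 2^{g(j) - j(n-2k)} \le 1 + \sum_{j=1}^k 2^{-jk} = 1 + o(1).
\]
With high probability, $f$ is thus constant on $H + H = H$ for some subspace $H$ of size $2^k$.
\end{proof}

The lower bound in Theorem~\ref{thm:ramsey} is the greedy argument of Cohen and Tal~\cite{CT15}; a version for two sources appears in~\cite{AGMR25}. We include it in order to record the constant.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ramsey}]
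We may assume that $f(0,0) = 0$. Let
\[
  \Delta(i) = \sum_{j=0}^{d-1} (d-j) \binom{i}{j},
\]
and let $k = (1 - o(1))\kappa'$ be the largest integer with $\Delta(k) + k \le n$.

Suppose that $f$ vanishes on $H \times \{0\}$ for a subspace $H$ of dimension $i \le k$. Write $h \mapsto f(x + h, y)$ as a multilinear polynomial in coordinates for $H$. The coefficient of a monomial of degree $j$ is a polynomial of degree at most $d - j$ in $(x,y)$. The set of $(x,y)$ at which all the coefficients vanish is therefore the support of a polynomial $Q$ of degree at most $\Delta(i)$, and $Q(0,0) = 1$. By the minimum distance of Reed--Muller codes, each of $Q(\cdot, 0)$ and $Q(0, \cdot)$ is non-zero at $2^{n - \Delta(i)} \ge 2^k$ or more points.

If $i < k$, then there is $x \notin H$ with $Q(x,0) = 1$, and we replace $H$ by $\Span(H \cup \{x\})$. Starting from $H = \{0\}$, we reach $i = k$. At that point, $f$ vanishes on $H \times \{y : Q(0,y) = 1\}$, and both sides have at least $2^k$ elements.
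\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The main question that we leave open is the dependence on the error. A fingerprint needs about $\eps^{-2}$ sums to detect a bias $\eps$, while a $d$-free family has at most $\binom{n}{\le d}$ points. For fixed $d$, sampling therefore cannot take us beyond polynomially small error. We do not know whether the error can be made exponentially small in $k$ when $k = O(n^{1/(d-1)})$. The proof of Corollary~\ref{cor:low-error} does not extend to $d \ge 4$, since it relies on the matrix $(f(x+y))_{x,y}$ having rank $O(n)$.

We have also not found the leading constants for cubics. When $d = 3$, the sets $T_u(Y)$ cost as much to describe as the subspace that contains them, so Observation~\ref{obs:count} fails. For $d \ge 4$, Theorem~\ref{thm:sharp} and the greedy argument of Section~\ref{sec:lower} show that
\[
  \big(1 - o(1)\big)\kappa' \le \min_{f \in \cP_d} \log_2 \omega(f) \le \big(1 + o(1)\big)\kappa.
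\]
It would be interesting to decide whether some polynomial is asymptotically better than a random one for sumsets, given that none is for rectangles.

\end{document}
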